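# Rank-based Estimation of Joint Tails at Arbitrary Intermediate Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank-based estimators of the survival tail function can be used under both asymptotic dependence and asymptotic independence. Their known limit theory is bivariate. It requires a second-order condition and a threshold so high that the bias vanishes, which in standard models leaves a polylogarithmic number of joint exceedances. We remove these restrictions in every fixed dimension. Under asymptotic independence, we find a necessary and sufficient condition for the use of ranks to have no first-order effect in the uniform norm. In $L^p$ no condition is needed if $p<2$, and this fails for every $p\ge2$. In both regimes, M-estimators with square integrable weights are asymptotically normal around their pre-asymptotic target for every intermediate threshold, and a single covariance estimator is consistent. The results extend to spatial models without assumptions on the joint tail at more than two locations.

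*MSC2020:* Primary 62G32; secondary 62G20, 62G30, 60F17.

*Keywords:* Multivariate extremes, asymptotic independence, ranks, M-estimation, spatial process.

## 1. Introduction

The damage caused by a storm or a market crash often depends on whether several variables are large at once. Such events are rare even relative to the marginal extremes. A useful asymptotic theory should therefore let the statistician keep as many of them as possible.

Let $X=(X_1,\dots,X_d)$ have continuous marginal distribution functions $F_j$, and let $Q$ be the distribution function of $U=(1-F_j(X_j))_{j\le d}$. Following Ledford and Tawn (1996, 1997), the joint tail is described by the survival tail function
$$
c(x)=\lim_{t\downarrow0}\frac{Q(tx)}{q(t)},\qquad x\in[0,\infty)^d,\tag{1.1}
$$
where $q$ is scaled so that $c(\mathbf 1)=1$. We speak of asymptotic dependence if $q(t)/t$ stays away from zero, and of asymptotic independence if $q(t)=o(t)$. An estimator built from the $k$ largest of $n$ observations in each margin has effective sample size $m=nq(k/n)$.

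Under asymptotic dependence, rank-based estimation is well understood; see Einmahl, Krajina and Segers (2012), Bücher, Segers and Volgushev (2014) and, for spatial models, Einmahl et al. (2016). Goix, Sabourin and Clémençon (2015) give finite-sample bounds. Bücher et al. (2026) obtain linearizations in growing dimension under smoothness conditions. These results measure errors in the counts on the scale $\sqrt k$. Under asymptotic independence the relevant scale is $\sqrt m=o(\sqrt k)$.

On that scale, Draisma et al. (2004) proved a functional limit theorem for $d=2$ and continuously differentiable $c$. The closest work to ours is Lalancette, Engelke and Volgushev (2021), henceforth LEV. They dispensed with differentiability and introduced M-estimators that apply in both regimes. Their results, also for $d=2$, assume that (1.1) holds uniformly at a rate $q_1$ with
$$
q_1(t)=O(1/\log(1/t)),\qquad \sqrt m\,q_1(k/n)\to0.\tag{1.2}
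$$
For their inverted max-stable models $q_1(t)=1/\log(1/t)$, so that (1.2) forces $m=o(\log^2 n)$. Their limiting covariance has a different form in each regime, and their spatial theory assumes the existence of certain four-dimensional tail limits.

We center the estimator at its pre-asymptotic counterpart, as Davis and Mikosch (2009) do for the extremogram and Bücher and Krali (2026) do for causal tail coefficients, and ask how much of (1.2) is needed. For uniform convergence under asymptotic independence, the answer is an exact series test in the spirit of Chibisov (1964) and O'Reilly (1974). It shows that the conclusion of LEV's Theorem 1 holds if and only if the rescaled bias vanishes. It also shows that, after recentering, bivariate inverted max-stable models need no restriction on the intermediate sequence $k$.

The test can fail, even for a copula with $q_1(t)=t$. Nevertheless, the $L^2$ error is of order $m^{-1/2}$ for every copula. This bound gives our main statistical result: asymptotic normality of the M-estimator, with feasible standard errors, without (1.2) and in any dimension. For smooth weights the argument is the classical expansion of a rank statistic (Ruymgaart, Shorack and van Zwet, 1972). Van der Vaart and Wellner (2007) and Radulović, Wegkamp and Zhao (2017) showed that this expansion needs no smoothness of the copula. The $L^2$ bound extends it, on the scale $\sqrt m$, to all square integrable weights. The exponent 2 cannot be lowered.

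Section 2 introduces the models and Section 3 the estimators. The results are stated in Section 4. Proofs are in Sections S1–S3 of the Supplementary Material.

## 2. Multivariate extreme value theory

### 2.1. Multivariate models

Throughout, $d\ge2$ is fixed, and inequalities and minima of vectors are componentwise. The limit in (1.1) is homogeneous of some order $\rho=1/\eta\ge1$ (LEV, Lemma S2, whose proof does not depend on $d$). Being also monotone, it is continuous on $(0,\infty)^d$. We call $c$ *continuous* if it is continuous on $[0,\infty)^d$; this is assumed only where stated.

**Example 1** (*Inverted max-stable distributions*). Let $d=2$ and
$$Q(u)=\exp\{-\ell(-\log u_1,-\log u_2)\},$$
where $\ell$ is a stable tail dependence function with $\rho=\ell(\mathbf 1)>1$ (Wadsworth and Tawn, 2012). Then (1.1) holds with $q(t)=t^\rho$ and $c(x)=\min_w x_1^{w_1}x_2^{w_2}$, the minimum being over the subgradients $w$ of $\ell$ at $\mathbf 1$. This $c$ is continuous.

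**Example 2** (*A striped copula*). Fix $\rho>1$ and let
$$E=\bigcup_{i\ge3}[\,i^{-1},\,i^{-1}+i^{-1-\rho}\,].$$
Take $U_1$ uniform. Put $U_2=U_1$ if $U_1\in E\cup(1-E)$, and $U_2=1-U_1$ otherwise. Then (1.1) holds with $q(t)=t^\rho/\rho$ and $c(x)=(x_1\wedge x_2)^\rho$, locally uniformly and with error $O(t)$.

### 2.2. Spatial models

Suppose that $X$ records a process at $d$ locations, and let $\mathcal P$ be a set of pairs of locations. A parametric spatial model assigns to the pair $s\in\mathcal P$ a bivariate survival tail function $c_{h^{(s)}(\vartheta)}$. Some pairs may be asymptotically dependent and others not.

## 3. Estimation

### 3.1. Non-parametric estimators of survival tail functions

Consider $n$ independent copies of $X$, with corresponding copies $U_1,\dots,U_n$ of $U$. For an integer $k$, put $Z=nU/k$ and $Z_i=nU_i/k$. Let $R_i=(R_{i1},\dots,R_{id})$ be the vector of ranks of the $i$th observation, rank 1 being the largest value. Define
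$$
\hat N(x)=\sum_{i=1}^n\mathbb 1\{R_i\le kx\},\qquad N(x)=\sum_{i=1}^n\mathbb 1\{Z_i\le x\},\qquad M(x)=\mathbb EN(x).
$$
Given a normalizing sequence $m$, the estimator of Draisma et al. (2004) is $\hat c_n=\hat N/m$. Its pre-asymptotic target is $c_n=M/m$. The count $N$ would be available if the margins were known. We write
$$
W_n=\sqrt m(\hat c_n-c_n),\qquad H_n=(N-M)/\sqrt m,\qquad b_n=\sqrt m(c_n-c).
$$
Unless indicated otherwise, integrals and the norms $\|\cdot\|_p$ refer to Lebesgue measure on $[0,T]^d$.

### 3.2. M-estimation in parametric model classes

Take a model $\{c_\theta:\theta\in\Theta\}$ and a vector-valued weight function $g$ on $[0,T]^d$. The estimator of LEV is
$$
(\hat\theta_n,\hat\zeta_n)=\arg\min_{\theta\in\Theta,\,\zeta>0}\Big|\zeta\int gc_\theta-\int g\hat N\Big|.
$$
Their scale parameter is ours divided by $n$. For $\xi=(\theta,\sigma)$ let $\phi(\xi)=\sigma\int gc_\theta$, and let $\pi(y)$ be a minimizer of $|\phi(\xi)-y|$. Minimizers are assumed to exist and to be chosen measurably. The estimator and its pre-asymptotic target are
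$$
\hat\xi_n=(\hat\theta_n,\hat\zeta_n/m)=\pi\Big(\int g\hat c_n\Big),\qquad \xi_n=(\theta_n,\sigma_n)=\pi\Big(\int gc_n\Big).
$$

For standard errors, let $G(z)=\int g(x)\mathbb 1\{z\le x\}\,dx$, let $e_j$ be the $j$th unit vector, and put
$$
\hat\psi_i=G\Big(\frac{R_i}k\Big)+\sum_{j=1}^d\ \sum_{l:\,R_{lj}\ge R_{ij}}\Big\{G\Big(\frac{R_l+e_j}k\Big)-G\Big(\frac{R_l}k\Big)\Big\}.\tag{3.1}
$$
The double sum measures the effect of observation $i$ on the ranks of the less extreme observations. Write $J^+=(J^\top J)^{-1}J^\top$ for a matrix $J$ of full column rank. With $\hat J$ the Jacobian of $\phi$ at $(\hat\theta_n,1)$, set
$$
\hat\Sigma_n=\hat J^+\Big(\hat\zeta_n^{-1}\sum_{i=1}^n\hat\psi_i\hat\psi_i^\top\Big)(\hat J^+)^\top.\tag{3.2}
$$
This estimator has no tuning parameter besides $k$.

### 3.3. Parametric estimation for spatial tail models

Each pair $s$ has its own $k^{(s)}$ and its own count $\hat N^{(s)}$. The joint estimator of LEV minimizes
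$$\sum_{s\in\mathcal P}\Big|\zeta^{(s)}\int gc_{h^{(s)}(\vartheta)}-\int g\hat N^{(s)}\Big|^2.$$
It has the form above, with
$$
\xi=\big(\vartheta,(\sigma^{(s)})_s\big),\qquad \phi(\xi)=\Big(\sigma^{(s)}\int gc_{h^{(s)}(\vartheta)}\Big)_{s\in\mathcal P}.\tag{3.3}
$$
In (3.2) we stack the vectors $\hat\psi_i^{(s)}$, use the average of the $\hat\zeta_n^{(s)}$, and evaluate $\hat J$ with all $\sigma^{(s)}=1$.

## 4. Theoretical results

### 4.1. The multivariate setting

The law of $X$ may depend on $n$.

**Condition 1.**

(i) $m\to\infty$, $m=O(k)$, $k=o(n)$, and $c_n(T\mathbf 1)=O(1)$ for every $T>0$.

(ii) $c_n\to c$ pointwise, where $c(\mathbf 1)=1$ and $c$ is homogeneous of some order $\rho\ge1$.

For a fixed law satisfying (1.1), Condition 1 holds with $m=nq(k/n)$ whenever $k=o(n)$ and $m\to\infty$. Asymptotic independence then gives $m/k\to0$. We denote by $W$ the centered Gaussian process with covariance $c(x\wedge x')$.

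#### 4.1.1. Asymptotic theory for non-parametric estimators

Passing to ranks moves a coordinate of size $z$ by about $\sqrt{z/k}$. This is harmless as long as no strip of that width holds about $\sqrt m$ joint exceedances. To make this precise, define
$$
\mu_j^T(B)=n\,\mathbb P(Z_j\in B,\ Z\le T\mathbf 1).
$$
For $l\in\mathbb Z$ and $\varepsilon>0$, let $\delta_l(\varepsilon)$ be the length of the shortest interval $I\subset[2^l,2^{l+1}]$ with $\mu_j^T(I)\ge\varepsilon\sqrt m$. Put $\delta_l(\varepsilon)=\infty$ if there is none. The dependence on $n$, $j$ and $T$ is suppressed.

**Condition 2.** For all $T>0$, $j\le d$ and $\varepsilon>0$,
$$
S_n(\varepsilon):=\sum_{l\in\mathbb Z}\exp\{-2^{-l}k\,\delta_l(\varepsilon)^2\}\longrightarrow0 .
$$

**Theorem 1** (Uniform convergence under asymptotic independence). *Assume Condition 1(i) and $m/k\to0$. The following are equivalent.*

*(i) Condition 2 holds.*

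*(ii) $\|W_n-H_n\|_\infty=o_P(1)$ for every $T$.*

*If Condition 1(ii) holds with a continuous $c$, they are also equivalent to*

*(iii) $W_n\rightsquigarrow W$ in $\ell^\infty([0,T]^d)$ for every $T$.*

The first consequence gives the exact range of validity of LEV's Theorem 1, which concerns the case $b=0$ below.

**Corollary 1** (Centering at the limit). *Assume Condition 1 and $m/k\to0$. Then $\sqrt m(\hat c_n-c)$ converges weakly in every $\ell^\infty([0,T]^d)$ to a process with continuous paths if and only if $b_n$ converges locally uniformly to some function $b$. The limit is $W+b$.*

The second consequence places no restriction on the bias.

**Corollary 2** (Arbitrary intermediate thresholds). *Assume Condition 1 with a continuous $c$, and $m/k\to0$. Suppose that there are $K\ge1$ and $t_0>0$, independent of $n$, such that $u_j^{-K}Q(u)$ is non-increasing in $u_j$ on $(0,t_0]^d$ for each $j$. Then $W_n\rightsquigarrow W$ in $\ell^\infty([0,T]^d)$ for every $T$.*

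**Example 3** (*Example 1, continued*). Corollary 2 applies with $K=1$, whatever the smoothness of $\ell$. The estimator $\hat\rho=\log_2\{\hat N(2\cdot\mathbf 1)/\hat N(\mathbf 1)\}$, the reciprocal of that of Peng (1999), satisfies
$$
\sqrt m(\hat\rho-\rho)\rightsquigarrow \mathcal N\big(0,(1-2^{-\rho})/\log^22\big)
$$
whenever $k=o(n)$ and $m\to\infty$. Every diverging rate $o(\sqrt n)$ is thus attainable, whereas (1.2) with $q_1(t)=1/\log(1/t)$ only allows rates $o(\log n)$.

In integral norms, Condition 2 can be dropped.

**Theorem 2** (Convergence in integral norms).

*(i) For every copula $Q$ and all $1\le k\le n/(2T)$,*
$$
\mathbb E\|\hat N-M\|_2^2\le C\{1+M(2T\mathbf 1)\},
$$
*where $C$ depends only on $d$ and $T$.*

*(ii) Under Condition 1(i),*
$$
\|W_n-H_n\|_p=O_P\big((m/k)^{1/p-1/2}\big)\quad(1\le p\le2),
$$
$$
\|W_n\|_p=O_P\big((k/m)^{1/2-1/p}\big)\quad(2\le p\le\infty).
$$

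*(iii) Under Condition 1 and $m/k\to0$, we have $W_n\rightsquigarrow W$ in $L^p([0,T]^d)$ for $1\le p<2$.*

The exponent 2 is sharp, both for the process and for its integrals.

**Example 4** (*Example 2, continued*). Let $T=2$ and $k=\lceil n^{2\rho/(2\rho+1)}\rceil$. Condition 1 holds and $m/k\to0$. However:

(a) $W_n$ is not tight in $L^p$ for any $p\ge2$. For $2<p\le\infty$, the order in Theorem 2(ii) is attained with probability bounded away from zero.

(b) For every $p\in[1,2)$ there are $\rho>1$ and $g\in L^p$ such that $\int gW_n$ is not bounded in probability.

#### 4.1.2. Asymptotic theory for M-estimators

Let $D_j(x)=\mathbb P(Z\le x\mid Z_j=x_j)$, which equals $k^{-1}\partial_jM(x)$ almost everywhere. Define
$$
\psi(z)=\int g(x)\Big[\mathbb 1\{z\le x\}-\sum_{j=1}^dD_j(x)\mathbb 1\{z_j\le x_j\}\Big]dx,\qquad A_n=\frac nm\,\mathbb E\,\psi(Z)\psi(Z)^\top.\tag{4.1}
$$
We write $Y_n\approx\mathcal N(0,A_n)$ if the bounded Lipschitz distance between the two laws tends to zero.

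**Theorem 3** (Linearization in both regimes). *Assume Condition 1(i). Let $g\in L^2$, or let $g\in L^1$ and $\liminf m/k>0$. Then $A_n=O(1)$ and*
$$
\int gW_n=\frac1{\sqrt m}\sum_{i=1}^n\{\psi(Z_i)-\mathbb E\psi(Z)\}+o_P(1)\approx\mathcal N(0,A_n),\tag{4.2}
$$
$$
\frac1m\sum_{i=1}^n|\hat\psi_i-\psi(Z_i)|^2=o_P(1),\qquad \frac1m\sum_{i=1}^n\hat\psi_i\hat\psi_i^\top=A_n+o_P(1).\tag{4.3}
$$
*Suppose that Condition 1(ii) also holds. If $m/k\to0$, then*
$$A_n\to\iint g(x)g(x')^\top c(x\wedge x')\,dx\,dx'.$$
*If $d=2$ and $m/k\to\chi>0$, then $A_n$ converges to the matrix $A$ in Theorem 3 of LEV.*

For the parametric model we use the same assumption as LEV.

**Condition 3.** We have $c=c_{\theta_0}$ for an interior point $\theta_0$ of $\Theta$. With $\xi_0=(\theta_0,1)$,
$$\inf_{|\xi-\xi_0|>\varepsilon}|\phi(\xi)-\phi(\xi_0)|>0\quad\text{for all }\varepsilon>0,$$
and $\phi$ is differentiable at $\xi_0$ with Jacobian $J$ of full column rank.

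Let $\beta_n=\int g(c_n-c)$ and $\Sigma_n=J^+A_n(J^+)^\top$.

**Theorem 4** (Asymptotic normality of $\hat\theta_n$). *Assume Conditions 1 and 3, and let $g$ be as in Theorem 3. Suppose that either*

*(a) $\sqrt m\,\beta_n=O(1)$, or*

*(b) $\phi$ has a Lipschitz Jacobian near $\xi_0$.*

*Then*
$$
\sqrt m(\hat\xi_n-\xi_n)\approx\mathcal N(0,\Sigma_n),\qquad \xi_n-\xi_0=J^+\beta_n+o(|\beta_n|).
$$
*Under (b), also $\hat\zeta_n/m=1+o_P(1)$ and $\hat\Sigma_n=\Sigma_n+o_P(1)$.*

Assumption (b) concerns smoothness in the parameter only. Under (b), if $\liminf\Sigma_{n,ii}>0$, the interval
$$
\hat\theta_{n,i}\pm\Phi^{-1}(1-\alpha/2)\,\big(\hat\Sigma_{n,ii}/\hat\zeta_n\big)^{1/2}
$$
covers $\theta_{n,i}$ with probability tending to $1-\alpha$. This holds for every intermediate threshold. It also holds along sequences of laws that approach the boundary between the two regimes, since $m/k$ need not converge. The theorem quantifies the bias but does not remove it: the same coverage holds for $\theta_{0,i}$ when $\sqrt m\beta_n\to0$.

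**Remark 1** (Integrable weights). LEV assume $g\in L^1$, existence of $\chi=\lim m/k$, and (1.2), which they use in the form that $b_n\to0$ locally uniformly. If $\chi>0$, their Theorem 3 is a case of Theorem 4(a). If $\chi=0$, Corollary 1 gives the limit of $\int gW_n$ for all $g\in L^1$, and Lemma S5(i) gives their conclusion. The logarithmic rate is not needed in either case. By Example 4(b), integrability of $g$ is not enough once the bias is unrestricted.

**Remark 2** (Data-dependent thresholds). Let $\hat k$ be a random integer with $a=\hat k/k\to1$ in probability. Using $\hat k$ replaces $g$ by $g_a=a^{-d}g(\cdot/a)$ in $\int g\hat N$, $\int gM$ and (3.1). For $g\in L^2$, the norm of $g_a-g$ in $L^2([0,2T]^d)$ is $o_P(1)$. Theorem 2(i) and the pathwise bound (S1.8) then show that (4.2) and (4.3) persist. Hence Theorem 4(b) holds with $\xi_n$ and $\beta_n$ evaluated at $\hat k$.

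### 4.2. The spatial setting

**Theorem 5** (Asymptotic normality of the spatial estimator). *Suppose that each pair $s\in\mathcal P$ satisfies Condition 1, with its own $k^{(s)}$, a common $m$, and limit $c_{h^{(s)}(\vartheta_0)}$. Let $g\in L^2$, and let the map (3.3) satisfy Condition 3 at $\xi_0=(\vartheta_0,1,\dots,1)$. Then Theorem 4 holds for the estimator of Section 3.3, with $\psi$ and $\beta_n$ obtained by stacking their pairwise versions.*

No analogue of LEV's Condition 2 on joint tails at three and four locations is required. The matrices $\Sigma_n$ need not converge, but under (b) they are still estimated consistently.

---

# SUPPLEMENTARY MATERIAL

Section S1 proves the theorems and corollaries, using lemmas from Section S2. Section S3 treats the examples.

## S1. Proofs of main results

Constants $C$ do not depend on $n$. Write $\langle v,w\rangle=(v\wedge w,\,v\vee w]$ and $\bar m=M(2T\mathbf 1)$. We may assume $2Tk\le n$. Let
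$$
L_j(z)=\frac1k\sum_{i}\mathbb 1\{Z_{ij}\le z\}.
$$
Let $u_j(x)$ be the $\lfloor kx\rfloor$th smallest of $Z_{1j},\dots,Z_{nj}$, with $u_j(x)=0$ for $x<1/k$. The maps $L$ and $u$ act coordinatewise. Almost surely,
$$
\hat N=N\circ u,\qquad N=\hat N\circ L,\qquad R_i/k=L(Z_i),\qquad L_j(u_j(x))=\lfloor kx\rfloor/k .
$$

We use the maximal inequality for VC classes (van der Vaart and Wellner, 1996, Theorem 2.14.1) in the following form. If $f$ is bounded and $B$ ranges over lower orthants or coordinate half-spaces, then
$$
\mathbb E\sup_B\Big|\sum_i\{(f\mathbb 1_B)(Z_i)-\mathbb E(f\mathbb 1_B)(Z)\}\Big|^2\le C_d\,n\,\mathbb Ef(Z)^2.\tag{S1.1}
$$
Put
$$\Delta=\frac1k+\max_j\sup_{z\le2T}|L_j(z)-z|,\qquad \Omega=\{\min_jL_j(2T)>T\}.$$
By (S1.1) and Chernoff's inequality,
$$
\mathbb E\sup_{[0,2T]^d}|N-M|^2\le C\bar m,\qquad \mathbb E\Delta^2\le C/k,\qquad \mathbb P(\Omega^c)\le de^{-kT/4}.\tag{S1.2}
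$$
On $\Omega$ we have $u_j(x)\le2T$ and $|u_j(x)-x|\le\Delta$ for all $x\le T$.

Let $\nu_j^T(B)=\sum_i\mathbb 1\{Z_{ij}\in B,\,Z_i\le T\mathbf 1\}$. Its mean $\mu_j^T$ has Lebesgue density at most $k$. For $x,x'\in[0,T]^d$,
$$
|N(x)-N(x')|\le\sum_j\nu_j^T\langle x_j,x_j'\rangle,\qquad |M(x)-M(x')|\le\sum_j\mu_j^T\langle x_j,x_j'\rangle.\tag{S1.3}
$$
Finally, let $\lambda$ be a finite measure on $\mathbb R$ and let $|f(z)-z|\le\Delta$ on an interval $I$. Fubini's theorem gives
$$
\int_I\lambda\langle z,f(z)\rangle\,dz\le2\Delta\,\lambda(\mathbb R).\tag{S1.4}
$$

### S1.1. Non-parametric estimation

#### S1.1.1. Proof of Theorem 1

By Lemma S2, Condition 2 is equivalent to
$$
\sup_{z\le2T}\mu_j^T\langle z,L_j(z)\rangle=o_P(\sqrt m)\quad\text{for all }j\text{ and }T.\tag{S1.5}
$$

*(S1.5) implies (ii).* Work on $\Omega$. For $x_j\le T$ and $z=u_j(x_j)$ we have $|L_j(z)-x_j|\le1/k$. Hence, uniformly in $x_j$,
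$$
\mu_j^{2T}\langle x_j,u_j(x_j)\rangle\le\mu_j^{2T}\langle z,L_j(z)\rangle+1=o_P(\sqrt m).
$$
By Lemma S1 the same is true with $\nu_j^{2T}$ in place of $\mu_j^{2T}$. Now (S1.3) gives $\|N\circ u-N\|_\infty=o_P(\sqrt m)$.

*(ii) implies (S1.5).* Take $j=1$, and work on the event $\max_iL_i(2T)\le3T$, whose probability tends to one. By (ii),
$$
\epsilon_n:=\sup_{[0,2T]^d}|N-N\circ L|=\sup_{[0,2T]^d}|(\hat N-N)\circ L|=o_P(\sqrt m).
$$
For $z\le2T$ and $y=(y_2,\dots,y_d)\in[T,2T]^{d-1}$, (S1.3) yields
$$
\nu_1^T\langle z,L_1(z)\rangle\le|N(L_1(z),y)-N(z,y)|\le\epsilon_n+\sum_{i\ge2}\nu_i^{3T}\langle y_i,L_i(y_i)\rangle .
$$
Average over $y$. By (S1.4), the last sum contributes at most
$$C\Delta N(3T\mathbf 1)=O_P(m/\sqrt k)=o_P(\sqrt m).$$
This bound does not depend on $z$, so Lemma S1 gives (S1.5).

*(ii) is equivalent to (iii).* By Lemma S4, $H_n\rightsquigarrow W$, so (ii) implies (iii). Conversely, under (iii) both $W_n$ and $H_n$ are asymptotically equicontinuous, and so is their difference. By (S1.3) and (S1.4), on $\Omega$,
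$$
\|W_n-H_n\|_1\le C\Delta N(2T\mathbf 1)/\sqrt m=O_P(\sqrt{m/k}).\tag{S1.6}
$$
A function $f$ with modulus of continuity $\omega_f$ satisfies $\|f\|_\infty\le\omega_f(h)+Ch^{-d}\|f\|_1$ for small $h$. Letting $n\to\infty$ and then $h\downarrow0$ proves (ii). ∎

#### S1.1.2. Proof of Corollaries 1 and 2

Fix $j$, $T$ and $\varepsilon$. For a function $f$, let $f^T(z)$ be its value at the point whose $j$th coordinate is $z$ and whose other coordinates are $T$. For $0\le v<w$, monotonicity and homogeneity give $c^T(v)\ge(v/w)^\rho c^T(w)$. Therefore, as in Lemma S7 of LEV,
$$
c^T(w)-c^T(v)\le\rho\,\frac{w-v}w\,c^T(w).\tag{S1.7}
$$
In each case below we verify the hypothesis (S2.1) of Lemma S3.

*Corollary 2.* For large $n$ and $v<w\le T$, the assumption gives $c_n^T(v)\ge(v/w)^Kc_n^T(w)$. Hence
$$\mu_j^T[v,w]\le Km\,c_n^T(w)\,(w-v)/w.$$
So (S2.1) holds with $\gamma_n(w)=w+Kc_n^T(w)/\varepsilon$. These functions are admissible because the monotone functions $c_n$ converge locally uniformly to the continuous limit $c$. Apply Theorem 1.

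*Corollary 1, sufficiency.* Suppose $b_n\to b$ locally uniformly. Then $c$ is continuous, and the $b_n$ are equicontinuous on $[0,T]^d$. Choose $h>0$ such that $|b_n^T(w)-b_n^T(v)|\le\varepsilon/2$ whenever $w-v\le h$.

If $w-v\le h$ and $\mu_j^T[v,w]\ge\varepsilon\sqrt m$, then $\sqrt m\{c^T(w)-c^T(v)\}\ge\varepsilon/2$. By (S1.7), the conclusion of (S2.1) holds with $\gamma(w)=w+2\rho c^T(w)/\varepsilon$. If $w-v>h$, it holds for large $n$ because $\gamma(w)\ge w$. Theorem 1 now gives $W_n+b_n\rightsquigarrow W+b$.

*Corollary 1, necessity.* Suppose that $V_n=\sqrt m(\hat c_n-c)$ converges to a process $V$ with continuous paths. Then $V_n$ is asymptotically equicontinuous. For $z<1/k$ we have $V_n^T(z)=-\sqrt m\,c^T(z)$, and $V_n^T(0)=0$. This forces $c^T(0+)=0$ for all $j$ and $T$, so $c$ is continuous.

Let $\gamma(w)=w+16\rho\,c^{2T}(2w)/\varepsilon$. Suppose that (S2.1) fails along a subsequence, for intervals $[v_n,w_n]$. Then $w_n-v_n\le m^{-1/2}$, while $k(w_n-v_n)\ge\varepsilon\sqrt m\to\infty$. Put $v'=L_j(v_n)$ and $w'=L_j(w_n)$. By Chebyshev's inequality, with probability tending to one,
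$$
\nu_j^T(v_n,w_n]\ge\tfrac12\varepsilon\sqrt m,\qquad w'-v'\le2(w_n-v_n),\qquad \tfrac12w_n\le w'\le2w_n,\qquad \max_iL_i(T)\le2T.
$$
On this event, equicontinuity of $V_n$ and (S1.7) give
$$
\begin{aligned}
\tfrac12\varepsilon\sqrt m&\le\hat N^{2T}(w')-\hat N^{2T}(v')=m\{c^{2T}(w')-c^{2T}(v')\}+o_P(\sqrt m)\\
&\le4\rho m\,\frac{w_n-v_n}{w_n}\,c^{2T}(2w_n)+o_P(\sqrt m)\le\tfrac14\varepsilon\sqrt m+o_P(\sqrt m).
\end{aligned}
$$
This is a contradiction. Hence (S2.1) holds, and $W_n\rightsquigarrow W$.

The deterministic functions $b_n=V_n-W_n$ are therefore bounded and asymptotically equicontinuous, hence relatively compact. For any subsequential limit $b$, the process $V$ has the law of $W+b$. Thus $b=\mathbb EV$ is unique, and $b_n\to b$. ∎

#### S1.1.3. Proof of Theorem 2

On $\Omega$, write $\hat N-M=(N-M)\circ u+(M\circ u-M)$. The first term is controlled uniformly by (S1.2). For the second, (S1.3) and (S1.4) give
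$$
\|M\circ u-M\|_\infty\le dk\Delta,\qquad \|M\circ u-M\|_1\le C\Delta\bar m.
$$
Consequently, for $1\le p<\infty$,
$$
\|M\circ u-M\|_p^p\le C(k\Delta)^{p-1}\Delta\,\bar m .
$$
For $p=2$ the right-hand side has expectation at most $C\bar m$. On $\Omega^c$ we use $\|\hat N-M\|_\infty\le kT$ and $k^2\,\mathbb P(\Omega^c)\le C$. This proves (i).

The same bounds, with $\bar m=O(m)$ and $\Delta=O_P(k^{-1/2})$, prove (ii) for $2\le p\le\infty$. For $p\le2$, use (S1.6), the bound $\|W_n-H_n\|_2=O_P(1)$ and the inequality $\|f\|_p\le\|f\|_1^{2/p-1}\|f\|_2^{2-2/p}$. Part (iii) follows from (ii) and Lemma S4. ∎

### S1.2. Parametric estimation

#### S1.2.1. Proof of Theorem 3

For the expansions we may treat each component of $g$ separately. Suppose first that $g\in L^2$.

*Step 1: bounds in terms of $\|g\|_2$.* We have $0\le D_j\le1$ and $\int D_j\le T^{d-1}\bar m/k$. Hence $\|D_j\|_2^2\le Cm/k$, and
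$$
|\psi(z)|\le C\|g\|_2\Big[\mathbb 1\{z\le T\mathbf 1\}+\sqrt{m/k}\sum_j\mathbb 1\{z_j\le T\}\Big].
$$
Thus $\sup|\psi|\le C\|g\|_2$ and $n\,\mathbb E\psi(Z)^2\le Cm\|g\|_2^2$.

Next let
$$\hat D_j(x)=\sum_l\mathbb 1\{R_l\le kx,\ R_{lj}=\lfloor kx_j\rfloor\}\in\{0,1\}.$$
Integrating term by term shows that (3.1) equals
$$
\hat\psi_i=\int g(x)\Big[\mathbb 1\{R_i\le kx\}-\sum_j\hat D_j(x)\mathbb 1\{R_{ij}\le kx_j\}\Big]dx .
$$
Here $\|\hat D_j\|_2^2=\int\hat D_j\le T^{d-1}\hat N(T\mathbf 1)/k$, and at most $kT$ indices $i$ satisfy $R_{ij}\le kT$. Therefore
$$
\sum_i\hat\psi_i^2\le C\|g\|_2^2\,\hat N(T\mathbf 1).\tag{S1.8}
$$
Also $\mathbb E\hat N(T\mathbf 1)\le\bar m+kT\,\mathbb P(\Omega^c)=O(m)$.

The remainder in (4.2) is linear in $g$. The square root of the first expression in (4.3) is a seminorm in $g$. By the bounds above and Theorem 2(i), both have second moment at most $C\|g\|_2^2$. By density, it suffices to show that they vanish in probability for $g\in C_c^\infty((0,T)^d)$.

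*Step 2: linearization for smooth $g$.* Now $G$ has bounded derivatives of all orders and vanishes outside $[0,T]^d$. Conditioning on $Z_j$ gives
$$
\Gamma_j(s):=\frac nk\,\mathbb E\big[\partial_jG(Z)\mathbb 1\{Z_j\ge s\}\big]=-\int g(x)D_j(x)\mathbb 1\{x_j\ge s\}\,dx.
$$
Thus $\psi(z)=G(z)+\sum_j\Gamma_j(z_j)$.

We have $\int g\hat N=\sum_iG(L(Z_i))$ and $\int gM=n\mathbb EG(Z)$. On $\Omega$, only indices with $Z_i\le2T\mathbf 1$ contribute to the sum. Taylor's formula yields
$$
\int g\hat N=\sum_iG(Z_i)+\sum_j\frac1k\sum_{i,l}h_j(Z_i,Z_l)+O\big(\Delta^2N(2T\mathbf 1)\big),
$$
where
$$h_j(z,z')=\partial_jG(z)\big[\mathbb 1\{z_j'\le z_j\}-kz_j/n\big].$$
The Taylor remainder and the terms with $i=l$ are $O_P(m/k)=O_P(1)$.

Note that $\mathbb Eh_j(z,Z)=0$. Put $\bar h_j(z')=\mathbb Eh_j(Z,z')$, so that $(n/k)\bar h_j(z')=\Gamma_j(z_j')-\mathbb E\Gamma_j(Z_j)$. The kernel $h_j(z,z')-\bar h_j(z')$ is degenerate in both arguments. Hence
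$$
\mathbb E\Big[\frac1k\sum_{i\ne l}\{h_j(Z_i,Z_l)-\bar h_j(Z_l)\}\Big]^2\le\frac{2n^2}{k^2}\,\mathbb Eh_j(Z_1,Z_2)^2\le C\,\frac{n^2}{k^2}\cdot\frac mn\cdot\frac kn=O(1).
$$
It follows that
$$
\frac1k\sum_{i,l}h_j(Z_i,Z_l)=\frac{n-1}n\sum_l\{\Gamma_j(Z_{lj})-\mathbb E\Gamma_j(Z_j)\}+O_P(1).
$$
The sum on the right is $O_P(\sqrt m)$, so the factor $(n-1)/n$ may be dropped. This proves the expansion in (4.2).

*Step 3: the estimated influence function for smooth $g$.* On $\Omega$,
$$\sum_i\{G(R_i/k)-G(Z_i)\}^2\le C\Delta^2N(2T\mathbf 1)=O_P(1).$$
Uniformly in $i$, the $j$th inner sum in (3.1) equals
$$
\frac1k\sum_l\partial_jG(Z_l)\mathbb 1\{Z_{lj}\ge Z_{ij}\}+O\big(\Delta N(2T\mathbf 1)/k\big)=\Gamma_j(Z_{ij})+O_P(\sqrt m/k),
$$
by (S1.1) and $m=O(k)$. On $\Omega$, that inner sum and $\Gamma_j(Z_{ij})$ both vanish unless $Z_{ij}\le2T$. There are $O_P(k)$ such indices. Thus $\sum_i\{\hat\psi_i-\psi(Z_i)\}^2=O_P(1)$, which proves the first part of (4.3).

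*Step 4: integrable weights.* Suppose $\liminf m/k>0$. Then $\|W_n\|_\infty=O_P(1)$ by Theorem 2(ii). Moreover,
$$
|\psi(z)|\le(d+1)\|g\|_1\mathbb 1\{\min_jz_j\le T\},\qquad|\hat\psi_i|\le(d+1)\|g\|_1\mathbb 1\{\min_jR_{ij}\le kT\}.
$$
The two quantities in Step 1 are therefore bounded by $\|g\|_1$ times a sequence that is tight uniformly in $g$. The density argument then works in $L^1$.

*Step 5: normality and covariance.* In both cases $\psi$ is uniformly bounded and $A_n=O(1)$. Since $\psi(Z)\ne0$ with probability at most $dkT/n$, the Cauchy–Schwarz inequality gives $n|\mathbb E\psi(Z)|^2=o(m)$. Lindeberg's theorem, applied along subsequences on which $A_n$ converges, completes (4.2).

Since $n\mathbb E|\psi(Z)|^4=O(m)$, Chebyshev's inequality gives
$$m^{-1}\sum_i\psi(Z_i)\psi(Z_i)^\top=A_n+o_P(1).$$
Together with the first part of (4.3), this proves the second part.

*Step 6: limits of $A_n$.* Let $m/k\to0$. For bounded $g$ we have $\int|g|D_j=O(m/k)$. Since $\|D_j\|_2^2\le Cm/k$, approximation gives $\int|g|D_j=o(\sqrt{m/k})$ for every $g\in L^2$. Hence $n\mathbb E|\Gamma_j(Z_j)|^2=o(m)$, with $\Gamma_j$ defined by the integral in Step 2. What remains is
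$$\frac nm\,\mathbb EG(Z)G(Z)^\top=\iint g(x)g(x')^\top c_n(x\wedge x')\,dx\,dx',$$
and dominated convergence applies.

Now let $d=2$ and $m/k\to\chi>0$. Expanding (4.1) expresses $A_n$ as $\iint g(x)g(x')^\top K_n(x,x')\,dx\,dx'$. Up to sign, each term of $K_n$ is a product of two factors. The first is one of $1$, $D_j(x)$, $D_j(x')$ and $D_j(x)D_l(x')$. The second is a value of $c_n$ or $(k/m)(x_j\wedge x_j')$.

The second factors converge boundedly and pointwise. The functions $D_j=(m/k)\partial_jc_n$ are bounded and converge to $\chi\partial_jc$ in the sense of distributions. They therefore converge weak\* in $L^\infty$, and so do their tensor products. The limit of $A_n$ is thus obtained by substituting $c$, $1/\chi$ and $\chi\partial_jc$ for $c_n$, $k/m$ and $D_j$. This substitution turns $K_n$ into the covariance kernel of LEV. ∎

#### S1.2.2. Proof of Theorems 4 and 5

Put $y_0=\phi(\xi_0)$, $y_n=\int gc_n$ and $\hat y_n=\int g\hat c_n$. Dominated convergence gives $y_n-y_0=\beta_n\to0$. Theorem 3 gives $\sqrt m(\hat y_n-y_n)\approx\mathcal N(0,A_n)$.

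Lemma S5(i) yields the expansion of $\xi_n$ and the consistency of $\hat\xi_n$. Under (a), apply Lemma S5(i) at $\hat y_n$ and at $y_n$, and subtract. Under (b), apply Lemma S5(ii). In either case,
$$
\sqrt m(\hat\xi_n-\xi_n)=J^+\sqrt m(\hat y_n-y_n)+o_P(1).
$$
Under (b) we also have $\hat J\to J$ in probability, so (4.3) gives $\hat\Sigma_n=\Sigma_n+o_P(1)$.

For Theorem 5, the expansion in (4.2) and the first part of (4.3) hold for each pair, hence for the stacked vectors. The stacked $\psi$ is a uniformly bounded function of a single observation. It satisfies $n\mathbb E|\psi|^2=O(m)$ and $n|\mathbb E\psi|^2=o(m)$. Step 5 above and the preceding argument apply unchanged. ∎

## S2. Technical results used in Section S1

Condition 1(i) is assumed in Lemmas S1–S3.

**Lemma S1.** *Fix $j$, $T$ and $\varepsilon>0$. With probability tending to one, all intervals $I$ satisfy*
$$
\tfrac12\mu_j^T(I)-\varepsilon\sqrt m\le\nu_j^T(I)\le2\mu_j^T(I)+4\varepsilon\sqrt m .
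$$

*Proof.* Partition $[0,T]$ into $O(\sqrt m)$ consecutive cells of $\mu_j^T$-mass $\varepsilon\sqrt m$, except that the last may have smaller mass. By Chernoff's inequality, outside an event of probability $O(\sqrt m\,e^{-\varepsilon\sqrt m/8})$, every cell has count at most $2\varepsilon\sqrt m$ and every full cell has count at least $\varepsilon\sqrt m/2$. An interval that contains exactly $r$ full cells meets at most $r+2$ cells. ∎

**Lemma S2.** *Fix $j$ and $T$. Then $\sup_{z\le2T}\mu_j^T\langle z,L_j(z)\rangle=o_P(\sqrt m)$ if and only if $S_n(\varepsilon)\to0$ for all $\varepsilon>0$.*

*Proof.* Write $\mu=\mu_j^T$ and $L=L_j$. The total variation distance between the binomial law with parameters $(n,p)$ and the Poisson law with mean $np$ is at most $p$ (Barbour and Hall, 1984). Given their number, the points $Z_{ij}$ in $[0,2T]$ are independent and uniform. At a total variation cost of $2Tk/n\to0$, we may therefore assume that $\Pi=kL$ is a Poisson process of rate $k$.

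If $\delta_l(\varepsilon)$ is finite, then $\varepsilon\sqrt m/k\le\delta_l(\varepsilon)\le2^l\le T$. Splitting an interval into $r$ pieces of equal mass shows that $\delta_l(\varepsilon/r)\le\delta_l(\varepsilon)/r$ for every integer $r\ge1$.

*Sufficiency.* Let $z_0=\varepsilon\sqrt m/k$. Since $kz_0\to\infty$, the strong law shows that, with probability tending to one, $z/2\le L(z)\le2z$ for all $z\ge z_0$. Work on this event.

For $z\le z_0$, the interval $\langle z,L(z)\rangle$ lies in $[0,2z_0]$ and has mass at most $2\varepsilon\sqrt m$. For $z\ge z_0$, it meets at most two blocks $(2^l,2^{l+1}]$. If its mass exceeds $2\varepsilon\sqrt m$, then for one of these blocks $|L(z)-z|\ge\delta_l(\varepsilon)$ and $z\le2^{l+2}$.

The maximal Bernstein inequality for the Poisson process gives, for $\delta\le2^l$,
$$
\mathbb P\Big(\sup_{z\le2^{l+2}}|L(z)-z|\ge\delta\Big)\le2\exp\Big\{-\frac{k\delta^2}{2(2^{l+2}+\delta/3)}\Big\}\le2\exp\Big\{-\frac{k\delta^2}{9\cdot2^l}\Big\}.
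$$
Sum over $l$ and use $\delta_l(\varepsilon)\ge3\delta_l(\varepsilon/3)$. The supremum in the lemma then exceeds $2\varepsilon\sqrt m$ with probability at most $2S_n(\varepsilon/3)+o(1)$.

*Necessity.* Let $Y$ be Poisson with mean $\lambda\ge1$. By Stirling's formula,
$$\mathbb P(Y=i)\ge(e\sqrt i)^{-1}e^{-(i-\lambda)^2/\lambda}\quad\text{for integers }i\ge\lambda.$$
Summing over $\lambda+t\le i\le\lambda+t+2\sqrt\lambda$ gives an absolute constant $\kappa>0$ such that
$$
\mathbb P(Y\ge\lambda+t)\ge\kappa e^{-2t^2/\lambda},\qquad0\le t\le2\lambda .
$$

Consider the finitely many $l$ with $\delta_l(\varepsilon)<\infty$. For each, choose $[\alpha_l,\alpha_l+h_l]\subset[2^l,2^{l+1}]$ with mass at least $\varepsilon\sqrt m/2$ and $h_l\le\delta_l(\varepsilon)/2$. Necessarily $\alpha_l\le T$. Define
$$
\mathcal A_l=\{\Pi(\alpha_l)-\Pi(2^{l-1})\ge k(\alpha_l-2^{l-1})+kh_l\},\qquad \mathcal B_l=\{\Pi(2^{l-1})\ge k2^{l-1}\}.
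$$
On $\mathcal A_l\cap\mathcal B_l$ we have $L(\alpha_l)\ge\alpha_l+h_l$, so the supremum in the lemma is at least $\varepsilon\sqrt m/2$. The Poisson means involved are at least $k2^{l-1}\ge\varepsilon\sqrt m/2$. For large $n$, therefore,
$$
\mathbb P(\mathcal B_l)\ge\kappa,\qquad\mathbb P(\mathcal A_l)\ge\kappa\exp\{-2^{-l}k\delta_l(\varepsilon)^2\}.
$$

Keep only those $l$ of one parity, chosen to account for at least half of $S_n(\varepsilon)$. The events $\mathcal A_l$ are then independent, and $\mathcal B_l$ is independent of $(\mathcal A_{l'})_{l'\ge l}$. Decomposing according to the largest $l$ for which $\mathcal A_l$ occurs gives
$$
\mathbb P\Big(\bigcup_l\mathcal A_l\cap\mathcal B_l\Big)\ge\kappa\,\mathbb P\Big(\bigcup_l\mathcal A_l\Big)\ge\kappa\big(1-e^{-\kappa S_n(\varepsilon)/2}\big).
$$
The left-hand side tends to zero by assumption, so $S_n(\varepsilon)\to0$. ∎

**Lemma S3.** *Let $m/k\to0$ and fix $j$, $T$ and $\varepsilon$. Let $\gamma_n:(0,T]\to(0,\infty)$ be uniformly bounded and non-decreasing, with $\gamma_n(z_n)\to0$ whenever $z_n\to0$. Suppose that, for all large $n$ and all $0\le v<w\le T$,*
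$$
\mu_j^T[v,w]\ge\varepsilon\sqrt m\quad\Longrightarrow\quad w-v\ge\frac{w}{\sqrt m\,\gamma_n(w)}.\tag{S2.1}
$$
*Then $S_n(\varepsilon)\to0$.*

*Proof.* As in LEV, we use the Lipschitz bound near the axes and a relative bound away from them. Put $\gamma_{n,l}=\gamma_n(2^{l+1}\wedge T)$. Then
$$\delta_l(\varepsilon)\ge\max\Big\{\frac{\varepsilon\sqrt m}k,\ \frac{2^l}{\sqrt m\,\gamma_{n,l}}\Big\}.$$
Choose $l_n$ with $2^{l_n}\le m/k<2^{l_n+1}$. For $l=l_n+i$,
$$
2^{-l}k\,\delta_l(\varepsilon)^2\ge\max\big\{\varepsilon^22^{-i},\ 2^{i-1}\gamma_{n,l_n+i}^{-2}\big\}.
$$
The right-hand side is at least a positive multiple of $2^{|i|}$, uniformly in $n$. For fixed $i$ it tends to infinity, because $l_n\to-\infty$. Apply dominated convergence to the sum over $i$. ∎

**Lemma S4.** *Under Condition 1, $H_n\rightsquigarrow W$ in $L^p([0,T]^d)$ for $1\le p<\infty$. If $c$ is continuous, the convergence holds in $\ell^\infty([0,T]^d)$ and $W$ has continuous paths.*

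*Proof.* Let $B=[\delta,T]^d$ with $\delta>0$, allowing $\delta=0$ if $c$ is continuous. By monotonicity, $c_n\to c$ uniformly on $B$. We apply Theorem 2.11.22 of van der Vaart and Wellner (1996) to the VC classes
$$f_{n,x}=\sqrt{n/m}\,\mathbb 1\{\cdot\le x\},\qquad x\in B.$$
Their envelopes have bounded second moments and are uniformly $o(\sqrt n)$. Further,
$$
\mathbb E(f_{n,x}-f_{n,x'})^2(Z)=c_n(x)+c_n(x')-2c_n(x\wedge x')\to0
$$
uniformly as $n\to\infty$ and $|x-x'|\to0$. The covariances $c_n(x\wedge x')-(m/n)c_n(x)c_n(x')$ tend to $c(x\wedge x')$. Thus $H_n\rightsquigarrow W$ in $\ell^\infty(B)$, and the limit is continuous on $B$.

Finally, $\|H_n\|_\infty=O_P(1)$ and $W$ has bounded variance. Their $L^p$ norms on $[0,T]^d\setminus B$ are therefore negligible as $\delta\downarrow0$. ∎

**Lemma S5.** *Assume Condition 3 and put $y_0=\phi(\xi_0)$.*

*(i) As $y\to y_0$, $\ \pi(y)-\xi_0=J^+(y-y_0)+o(|y-y_0|)$.*

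*(ii) If $\phi$ has a Lipschitz Jacobian near $\xi_0$, then as $y,y'\to y_0$, $\ \pi(y')-\pi(y)=J^+(y'-y)+o(|y'-y|)$.*

*Proof.* Part (i) is a deterministic form of Lemma S11 of LEV. Put $r=y-y_0$ and $h=\pi(y)-\xi_0$. Minimality gives $|\phi(\pi(y))-y_0|\le2|r|$. Separation gives $h\to0$, and the rank assumption then gives $h=O(|r|)$. Comparison with the point $\xi_0+J^+r$ yields
$$|Jh-r|\le|JJ^+r-r|+o(|r|).$$
Since $|Jh-r|^2=|J(h-J^+r)|^2+|JJ^+r-r|^2$, part (i) follows.

For (ii), put $\xi=\pi(y)$, $\xi'=\pi(y')$ and $h=\xi'-\xi$. Both minimizers are interior points by (i). Subtracting their first-order conditions gives
$$
J_\phi(\xi')^\top\{\phi(\xi')-\phi(\xi)-(y'-y)\}=-\{J_\phi(\xi')-J_\phi(\xi)\}^\top\{\phi(\xi)-y\}.
$$
The right-hand side is $o(|h|)$, since $\phi(\xi)-y\to0$. The left-hand side is $J^\top Jh-J^\top(y'-y)+o(|h|+|y'-y|)$. Solving for $h$ proves the claim. ∎

## S3. Proof of the claims in Examples 1–4

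### S3.1. Examples 1 and 3

Put $s=\log(1/t)$ and $v=(-\log x_1,-\log x_2)$. By homogeneity of $\ell$,
$$
Q(tx)/t^\rho=\exp\big[-s\{\ell(\mathbf 1+v/s)-\ell(\mathbf 1)\}\big].
$$
By convexity, this converges to $\exp(-\max_w w^\top v)$, where $w$ ranges over the subgradients at $\mathbf 1$. These satisfy $w_j\le1$ and $w_1+w_2=\rho$. Hence $w_j\ge\rho-1>0$, and $c$ is continuous.

Since $\ell$ is 1-Lipschitz in each coordinate, $Q(u)/u_j$ is non-increasing in $u_j$. So Corollary 2 applies. Moreover, $c_n(a\mathbf 1)=a^\rho$ exactly whenever $ak\le n$. By the delta method,
$$\sqrt m(\hat\rho-\rho)\rightsquigarrow\{2^{-\rho}W(2\cdot\mathbf 1)-W(\mathbf 1)\}/\log2,$$
which has the stated variance. ∎

### S3.2. Examples 2 and 4

The intervals that make up $E$ are disjoint and lie in $[0,1/2)$. The variable $U_2$ is uniform because $E\cup(1-E)$ is symmetric about $1/2$. For $u_1,u_2<1/2$,
$$Q(u)=\mathrm{Leb}(E\cap[0,u_1\wedge u_2]).$$
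Comparing $\sum i^{-1-\rho}$ with an integral gives $\mathrm{Leb}(E\cap[0,t])=t^\rho/\rho+O(t^{\rho+1})$. This proves Example 2.

In Example 4, put $t=k/n$ and $E_t=E/t$. Then $k\sim t^{-2\rho}$ and $m/k=t^{\rho-1}/\rho$. On compact sets, for large $n$,
$$M(x)=k\,\mathrm{Leb}(E_t\cap[0,x_1\wedge x_2]).$$
A component of $E_t$ with left endpoint $z$ has length $t^\rho z^{1+\rho}$. The components in $[1/2,5/4]$ therefore have lengths of exact order $k^{-1/2}$, and their total length is of exact order $m/k$.

Let $\mathcal E_n$ be the event that $u_2(3/2)\ge11/8$ and
$$k^{-1/2}\le u_1(z)-z\le1/8\quad\text{for all }z\in[1/2,5/4].$$
The uniform tail quantile process $\sqrt k\{u_1(z)-z\}$ converges weakly to standard Brownian motion. Hence $\liminf\mathbb P(\mathcal E_n)>0$.

On $\mathcal E_n$, for $x$ in the rectangle $\mathcal R=[1/2,5/4]\times[3/2,2]$,
$$
M(u(x))-M(x)=k\,\mathrm{Leb}\big(E_t\cap(x_1,u_1(x_1)]\big)\ge0 .
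$$
Let $\mathcal R_n$ be the set of $x\in\mathcal R$ for which $x_1$ lies in the left half of a component of $E_t$. Its area is of exact order $m/k$. On $\mathcal R_n$ the last display is at least $\kappa\sqrt k$, for some $\kappa>0$. Recall that
$$W_n=H_n\circ u+(M\circ u-M)/\sqrt m,\qquad\|H_n\circ u\|_\infty=O_P(1).$$

*(a)* On $\mathcal E_n$, for some $\kappa'>0$,
$$\|W_n\mathbb 1_{\mathcal R_n}\|_p\ge\kappa'(k/m)^{1/2-1/p}\{1-o_P(1)\}.$$
This proves the claim for $p>2$. For $p=2$, it shows that $W_n$ keeps a non-vanishing $L^2$ norm on sets whose area tends to zero. Compact subsets of $L^2$ are uniformly square integrable, so $W_n$ is not tight.

*(b)* Choose $\gamma\in(1/2,1/p)$ and an integer $\rho\ge2$ with $(\rho+1)/(2\rho)<\gamma$. Let
$$g(x)=(x_1-1)^{-\gamma}\,\mathbb 1\{x\in\mathcal R,\ x_1>1\},$$
which belongs to $L^p$. Along $n=i^{2\rho+1}$ we have $k=i^{2\rho}$ and $t=1/i$, so $[1,1+k^{-1/2}]$ is a component of $E_t$. On $\mathcal E_n$,
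$$
\int g\,(M\circ u-M)\ge\frac{\sqrt k}4\int_0^{k^{-1/2}/2}s^{-\gamma}\,ds\ge\kappa''k^{\gamma/2}
$$
for some $\kappa''>0$. Since $\sqrt m$ is of order $k^{(\rho+1)/(4\rho)}=o(k^{\gamma/2})$, the sequence $\int gW_n$ is not bounded in probability. ∎
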